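\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\renewcommand{\d}{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tth}{\widetilde{\theta}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Regularity and asymptotics for the strongly stratified Boussinesq system in an arbitrary container with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

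\begin{document}
\maketitle

\begin{abstract}
We study the forced three-dimensional Boussinesq system at small Froude number $\ee$ in an arbitrary bounded Lipschitz domain with no-slip walls. Given any energy level and any time $\tau>0$, we prove that for small $\ee$ every Leray solution is strong on $[\tau,\infty[$, with an $H^1$ bound independent of $\ee$. Large data that are close enough to a layered flow generate a unique global strong solution, and all Leray solutions approach a global attractor whose dimension is bounded uniformly in $\ee$. For ill-prepared data, the solutions converge in $H^1$ at positive times to layerwise two-dimensional flows, whose global regularity we prove for every shape of the container. Waves cannot escape from a container, so the Strichartz estimates used in the whole space are not available. We replace them by a gain of time regularity, uniform in $\ee$, which is caused by the walls.
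\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids: the strongly stratified Boussinesq system in a container}

Consider a stably stratified viscous fluid filling a bounded domain $\Omega\subset\R^3$. Its velocity $v$ and its scaled density fluctuation $\theta$ form a vector $U=(v,\theta)$ which satisfies
\begin{equation}
\begin{cases}
\d_tU+v\cdot\n U-LU+\frac1\ee\cB U=F-(\n p,0),\\
\div v=0,\qquad v_{|\d\Omega}=0,\\
U_{|t=0}=U_0.
\end{cases}
\tag{$S_\ee$}\label{S}
\end{equation}
Here $\ee\in]0,1]$ is the Froude number and, as in \cite{Ch2},
$$
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \cB U=(0,0,\theta,-v^3).
$$
The coefficients $\nu,\nu'>0$ and the time-independent force $F\in L^2(\Omega)^4$ are fixed and arbitrary. All our results hold in each of the following two settings:
\begin{itemize}
\item[(D)] $\Omega$ is any bounded Lipschitz domain, and $\theta=0$ on $\d\Omega$.
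\item[(N)] $\Omega$ is any bounded convex domain, $\d_n\theta=0$ on $\d\Omega$, and $\int_\Omega\theta=\int_\Omega F^4=0$.
\end{itemize}
Setting (D) allows slopes, mountains, corners and immersed obstacles. A classical prediction, going back to Drazin \cite{Dr}, is that at small Froude number the fluid goes around obstacles in horizontal planes. We justify this picture for \eqref{S}, and show that it makes the three-dimensional flow regular.

\subsection{Notations}

We write $x=(x_h,x_3)$, $v^h=(v^1,v^2)$ and $\n_h=(\d_1,\d_2)$. Let $V$ be the space of all $U=(v,\theta)$ such that $v\in H^1_0(\Omega)^3$ is divergence-free, and $\theta\in H^1_0(\Omega)$ in case (D), or $\theta\in H^1(\Omega)$ has zero mean in case (N). Its norm, equivalent to that of $H^1$, is given by
$$
\|U\|_V^2=\nu\|\n v\|_{L^2}^2+\nu'\|\n\theta\|_{L^2}^2 .
$$
Let $H$ be the closure of $V$ in $L^2$, with inner product $(\cdot|\cdot)$. Then $V\subset H\subset V'$, and the embeddings are compact. We define $A:V\to V'$ by $\langle AU,\Phi\rangle=(U|\Phi)_V$, and set
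$$
A_\ee=A+\tfrac1\ee\cB,\qquad \langle Q(U_1,U_2),\Phi\rangle=\int_\Omega(v_1\cdot\n U_2)\cdot\Phi\,dx .
$$
Time increments are denoted by $\delta_\ell U=U(\cdot+\ell)-U$. Constants may always depend on $\Omega,\nu,\nu',F$. They do not depend on $\ee$.

\begin{defi}
A \emph{weak solution} of \eqref{S} is a function $U\in C_w([0,\infty[;H)\cap L^2_{loc}([0,\infty[;V)$ such that
\begin{equation}
\d_tU+A_\ee U+Q(U,U)=F\quad\mbox{in }V',\label{abs}
\end{equation}
and such that almost every $s>0$ is \emph{admissible}, in the sense that
\begin{equation}
\tfrac12\|U(t)\|_H^2+\int_s^t\|U\|_V^2\leq\tfrac12\|U(s)\|_H^2+\int_s^t(F|U)\quad\mbox{for all }t\geq s.\label{EI}
\end{equation}
It is a \emph{Leray solution} if $s=0$ is admissible too. It is \emph{strong} on an interval $I$ if $U\in C(I;V)$.
\end{defi}
The Galerkin method provides a Leray solution for every $U_0\in H$. If $\d\Omega$ and $F$ are smooth, a solution that is strong on an open interval $I$ is smooth on $I\times\overline\Omega$ by the classical theory (see \cite{Te}).

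\subsection{The stratified/oscillating structure and the limit system}

We call \emph{stratified} the elements of $V_S=\{U\in V:\ \cB U=0\mbox{ in }V'\}$. They are exactly the elements of $V$ of the form
$$
U=(v^h,0,\theta),\qquad \div_hv^h=0,\qquad \theta=0\mbox{ in case (D)},\quad\theta=\theta(x_3)\mbox{ in case (N)}.
$$
Indeed, testing $\cB U$ against $(0,\varphi)$ and $(\curl\psi,0)$ gives $v^3=0$ and $\n_h\theta=0$. For the converse, write $\Omega_z=\{x_h:(x_h,z)\in\Omega\}$ and use that
\begin{equation}
\int_{\Omega_z}\phi^3(x_h,z)\,dx_h=0\quad\mbox{for every divergence-free }\phi\in H_0^1(\Omega)^3.\label{flux}
\end{equation}
Let $H_S$ be the closure of $V_S$ in $H$. For $U\in H$, let $U_S$ be its orthogonal projection on $H_S$, and let $U_{osc}=U-U_S$. Data are \emph{ill-prepared} when their oscillating part $U_{osc}$ is not small.

The limit system is \eqref{abs} with both the unknown $\tU=(\tv^h,0,\tth)$ and the test functions in $V_S$. Its weak and strong solutions are defined as above, with $(V_S,H_S)$ in place of $(V,H)$. It is the weak form of
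\begin{equation}
\begin{cases}
\d_t\tv^h+\tv^h\cdot\n_h\tv^h-\nu\Delta\tv^h=F^h-\n_h\widetilde\pi,\\
\div_h\tv^h=0,\qquad\tv^h_{|\d\Omega}=0,
\end{cases}
\tag{$S_0$}\label{S0}
\end{equation}
together with $\tth=0$ in case (D) and, in case (N), the decoupled equation
\begin{equation}
a\,\d_t\tth-\nu'\d_3(a\,\d_3\tth)=\int_{\Omega_{x_3}}F^4dx_h,\qquad a(x_3)=|\Omega_{x_3}|,\label{heat}
\end{equation}
with no flux at the endpoints. In a vertical cylinder, \eqref{heat} is the one-dimensional heat equation found by Charve \cite{Ch1,Ch2}. In general it also depends on the shape of the container.

\subsection{Known results}

In $\R^3$, global strong solutions for small $\ee$ were constructed by Lee and Takada \cite{LT} when the stratified part is small, and by Scrobogna \cite{Sc2} without this restriction. Charve obtained a limit depending on $\nu'$, first for weak solutions \cite{Ch1}, and then for strong solutions whose oscillating part has the size of a negative power of $\ee$ \cite{Ch2}. These works rely on Strichartz estimates. The periodic case is treated by averaging in \cite{EM,Sc1}. For the Navier--Stokes equations, eventual regularity of Leray solutions under large forces is known for fast rotation in periodic boxes \cite{BMN} and for thin domains \cite{RS}.

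Much less is known in the presence of walls. The closest work is that of Basari\'c, Bella, Feireisl, Oschmann and Titi \cite{BBFOT}. They derive \eqref{S0}, known as Majda's system \cite{Ma}, from a compressible model in $\mathbb T^2\times]0,1[$ for well-prepared data, and they solve it globally in that geometry through the vorticity formulation. An inviscid boundary layer between flat walls is studied in \cite{KL}, and the reflection of a wave on a slope in \cite{BDS}. Even the linear theory in two dimensions is delicate, because waves focus on attractors \cite{DWZ,JW}. We know of no earlier regularity result for large solutions of \eqref{S}, or of \eqref{S0}, in a general container.

\subsection{Statement of the main results}

\begin{thm}[Regularity]\label{Th1}
\begin{enumerate}
\item For all $R,\tau>0$ there exist $\ee_0,\mathbb D_0>0$ such that, if $\ee\leq\ee_0$, every Leray solution of \eqref{S} with $\|U_0\|_{L^2}\leq R$ is strong on $[\tau,\infty[$ and satisfies
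$$
\sup_{t\geq\tau}\|U(t)\|_{H^1}\leq\mathbb D_0 .
$$
\item For all $R>0$ and $\alpha\in]\frac14,\frac12]$ there exists $\ee_0>0$ such that, if $\ee\leq\ee_0$ and
\begin{equation}
U_0=\tU_0+W_0,\quad\tU_0\in V_S,\quad\|\tU_0\|_V\leq R,\quad\|W_0\|_H+\ee^{\frac12}\|W_0\|_V\leq R\ee^\alpha,\label{prep}
\end{equation}
then the Leray solution is unique, belongs to $L^4_{loc}([0,\infty[;V)$, and is strong on $]0,\infty[$.
\end{enumerate}
\end{thm}

\begin{thm}[Global regularity for the limit system]\label{Th2}
Every weak solution of \eqref{S0} belongs to $H^1_{loc}(]0,\infty[;V)$, and so is strong on $]0,\infty[$. For each $\tU_0\in V_S$ there is exactly one weak solution with $\tU(0)=\tU_0$, and it belongs to $L^4_{loc}([0,\infty[;V)$.
\end{thm}

\begin{thm}[Convergence for ill-prepared data]\label{Th3}
Let $\ee_k\to0$, and let $U_k$ be Leray solutions of $(S_{\ee_k})$ whose initial data are bounded in $L^2$. There exist a subsequence and a weak solution $\tU$ of \eqref{S0} such that $U_k(0)_S\rightharpoonup\tU(0)$ and, for all $0<\tau<T$, $U_k$ is strong on $[\tau,T]$ for large $k$ and
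$$
\sup_{\tau\leq t\leq T}\|U_k(t)-\tU(t)\|_{H^1}\underset{k\to\infty}{\longrightarrow}0 .
$$
If $U_k(0)_S\rightharpoonup\tU_0$ in $L^2$ with $\tU_0\in V_S$, the whole sequence converges to the solution of \eqref{S0} with datum $\tU_0$, whatever the oscillating parts are.
\end{thm}

For $\ee\geq0$, a \emph{complete trajectory} is a bounded continuous function $\R\to V$ solving $(S_\ee)$. Let $\cA_\ee$ be the set of all values of complete trajectories.

\begin{thm}[Global attractor]\label{Th4}
There exist $\ee_1,d_1>0$, depending only on $\Omega,\nu,\nu',F$, such that the following holds for $0<\ee\leq\ee_1$.
\begin{enumerate}
\item Every Leray solution, of any size, is strong after a finite time.
\item The set $\cA_\ee$ is nonempty and compact in $V$. As $t\to\infty$, ${\rm dist}_V(U(t),\cA_\ee)\to0$, uniformly over the Leray solutions whose data lie in a given ball of $H$.
\item The box-counting dimension of $\cA_\ee$ in $H$ is at most $d_1$.
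\end{enumerate}
Moreover, $\sup_{U\in\cA_\ee}{\rm dist}_V(U,\cA_0)\to0$ as $\ee\to0$.
\end{thm}

\begin{rem}
A ball of $L^2$ contains data concentrated at scales far below $\sqrt\ee$, where stratification is negligible. So one should not expect to take $\tau=0$ in Point 1 of Theorem \ref{Th1} without settling the regularity problem for the Navier--Stokes equations. For a fixed smooth datum with an oscillating part of order one, we do not know whether singularities can occur in the vanishing initial layer. The thresholds $\ee_0,\ee_1$ come from a compactness argument and are not explicit, and we give no convergence rate.
\end{rem}

\subsection{Results for the classical Boussinesq system}

Take $F=(f,0)$ and $N=\ee^{-1}$, and set $\varrho=-N^2x_3+N\theta$. Then \eqref{S} with condition (D) becomes
\begin{equation}
\begin{cases}
\d_tv+v\cdot\n v-\nu\Delta v+\varrho e_3=f-\n P,\qquad\div v=0,\\
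\d_t\varrho+v\cdot\n\varrho-\nu'\Delta\varrho=0,\\
v=0\ \mbox{ and }\ \varrho=-N^2x_3\ \mbox{ on }\d\Omega .
\end{cases}\label{Bo}
\end{equation}
Theorem \ref{Th4} therefore says the following. For every bounded Lipschitz domain and every $f\in L^2$, once the buoyancy frequency $N$ is large enough, all Leray solutions of \eqref{Bo} become strong and approach a finite-dimensional attractor. Condition (N) corresponds to prescribing $\d_n\varrho=-N^2n_3$ instead.

\medskip
The article is organized as follows. Section \ref{Sec2} proves Theorems \ref{Th1}, \ref{Th3} and \ref{Th4}, taking Theorem \ref{Th2} for granted. Its main steps are a linear estimate giving time regularity uniformly in $\ee$, and a bootstrap showing that a weak solution is strong as soon as it is close in $L^2H^1$ to a regular function. Section \ref{Sec3} proves Theorem \ref{Th2} by energy estimates on horizontal slices. The appendix contains the resolvent estimate behind the linear result, and a local existence result. Neither elliptic regularity nor boundary layer expansions are used.

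\begin{rem}
Several ideas come from other problems. The damping of fast waves by no-slip walls was used for acoustic waves in \cite{DGLM}. The principle that a fast skew-symmetric operator without $H^1$ eigenfunctions enhances dissipation is due to \cite{CKRZ}. The use of the Fourier transform in time for weak solutions goes back to J.-L.~Lions (see \cite{Te}). We also use the commutator identity of \cite{CET}, backward heat kernels in the spirit of \cite{St}, the smallness argument of Khasminskii's lemma \cite{Kh}, and the method of trajectories of \cite{MP}.
\end{rem}

\section{Regularity and convergence: proof of Theorems \ref{Th1}, \ref{Th3} and \ref{Th4}}\label{Sec2}

\subsection{A priori estimates}

We have $(\cB U|U)=0$, $\langle Q(U,W),W\rangle=0$, and the usual inequalities
\begin{gather}
\|Q(U_1,U_2)\|_{V'}\leq C\|U_1\|_{L^4}\|U_2\|_{L^4},\qquad\|U\|_{L^4}\leq C\|U\|_H^{\frac14}\|U\|_V^{\frac34},\label{Q1}\\
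|\langle Q(W,Y),W\rangle|\leq\tfrac14\|W\|_V^2+C\|Y\|_V^4\|W\|_H^2.\label{Q2}
\end{gather}
By \eqref{EI} and the Poincar\'e inequality, Leray solutions satisfy
\begin{equation}
\|U(t)\|_H^2+\int_t^{t+1}\|U\|_V^2\leq Ce^{-ct}\|U_0\|_H^2+C.\label{ball}
\end{equation}
A solution in $L^4(I;V)\cap L^\infty(I;H)$ has $\d_tU\in L^2(I;V')$, so it satisfies \eqref{EI} with equality. The next two lemmas are classical. They also hold for \eqref{S0}, with $V_S$ in place of $V$ and $A$ in place of $A_\ee$.

\begin{lem}\label{Rel}
Let $U$ be a weak solution and let $s$ be admissible. Let $Y\in L^4(s,t;V)$ with $\d_tY\in L^2(s,t;V')$, and set $\cR=\d_tY+A_\ee Y+Q(Y,Y)-F$. Then $W=U-Y$ satisfies
$$
\|W(t)\|_H^2+\int_s^t\|W\|_V^2\leq\Big(\|W(s)\|_H^2+C\int_s^t\|\cR\|_{V'}^2\Big)\exp\Big(C\int_s^t\|Y\|_V^4\Big).
$$
In particular, $U=Y$ if $Y$ is a solution with $Y(s)=U(s)$.
\end{lem}
\textbf{Proof:} since $\d_tU\in L^{4/3}V'$, the product rule applies to $(U|Y)$. As in \cite{Se}, we combine it with \eqref{EI} and the energy equality for $Y$. The terms containing $\cB$ cancel, and we get
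\begin{equation}
\tfrac12\|W(t)\|_H^2+\int_s^t\|W\|_V^2\leq\tfrac12\|W(s)\|_H^2-\int_s^t\langle Q(W,Y)+\cR,W\rangle.\label{rel}
\end{equation}
We conclude by \eqref{Q2} and the Gronwall lemma. $\blacksquare$

\begin{lem}\label{Dt}
If $U\in L^4(t_0,t_1;V)\cap L^\infty(t_0,t_1;H)$ is a solution, then $\d_tU$ belongs to $L^\infty H\cap L^2V$ on every compact subinterval of $]t_0,t_1[$.
\end{lem}
\textbf{Proof:} by \eqref{Q2}, $W=\delta_\ell U$ satisfies
\begin{equation}
\frac d{dt}\|W\|_H^2+\|W\|_V^2\leq C\|U\|_V^4\|W\|_H^2.\label{diff}
\end{equation}
Multiply by $(t-t_0)^2$ and use $2(t-t_0)\|W\|_H^2\leq\frac12(t-t_0)^2\|W\|_V^2+2\|W\|_{V'}^2$. The Gronwall lemma bounds $(t-t_0)W$ in $L^\infty H\cap L^2V$ by a multiple of $\|W\|_{L^2V'}\leq\ell\|\d_tU\|_{L^2V'}$. It remains to divide by $\ell$. $\blacksquare$

\subsection{Time regularity estimates}

From now on $\beta=10^{-5}$. Only the positivity of this exponent matters.

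\begin{prop}\label{Hypo}
There exists $C$ such that, for all $\ee\in]0,1]$, if $W\in L^2(\R;V)$ and $G\in L^1(\R;V')$ satisfy $\d_tW+A_\ee W=G$, then
$$
\|W\|_{H^\beta(\R;H)}\leq C\big(\|W\|_{L^2(\R;V)}+\|G\|_{L^1(\R;V')}\big).
$$
\end{prop}
\textbf{Proof:} take the Fourier transform in time. Proposition \ref{Res} in the appendix gives, for almost every $\omega$,
$$
\langle\omega\rangle^\beta\|\widehat W(\omega)\|_H\leq C\big(\|\widehat W(\omega)\|_V+\langle\omega\rangle^{-\frac34}\|G\|_{L^1V'}\big).
$$
As $\langle\omega\rangle^{-3/4}\in L^2(\R)$, the result follows from the Plancherel identity. $\blacksquare$

\begin{rem}
This estimate is false on the torus, where a plane wave of fixed wave vector oscillates at a frequency of order $\ee^{-1}$ during a time of order one.
\end{rem}

\subsection{Bootstrap}

In the following statement, $Y$ need not solve any equation.

\begin{prop}\label{Boot}
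Let $I\subset]0,\infty[$ be a compact interval and $I'$ a compact interval contained in its interior. Let $Y\in H^1(I;V)$ and $\kappa>0$. There exists $\eta>0$ such that, for all $\ee\in]0,1]$, every weak solution of \eqref{S} with $\|U-Y\|_{L^2(I;V)}\leq\eta$ is strong on $I'$ and satisfies $\|U-Y\|_{L^\infty(I';V)}\leq\kappa$.
\end{prop}

Put $K=1+\|Y\|_{L^\infty(I;V)}+\|Y\|_{H^1(I;V)}$. In this subsection constants may depend on $K$ and $|I|$. Fix an even nonnegative $\zeta\in C_c^\infty(]-1,1[)$ of integral one. We write $\zeta_r=r^{-1}\zeta(\cdot/r)$ and $U_r=\zeta_r*U$, the convolution being in time. For an interval $J$, let $J^d$ be obtained by removing a length $d$ at each end, and let
$$
\cM(\rho,J)=\sup_{0<\ell\leq\rho}\|\delta_\ell U\|_{L^2(J\cap(J-\ell);V)}.
$$

\begin{lem}\label{Step}
There exists $\rho_*>0$, independent of $\ee$, with the following property. For $\rho\leq\rho_*$, set
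$$
\lambda=\rho^{\beta/3},\qquad\rho'=\lambda^3\rho,\qquad d=\lambda^{1/5}.
$$
Let $J\subset I$ be an interval of length greater than $6d$, and let $U$ be a weak solution such that
$$
\|U\|_{L^2(I;V)}\leq K,\qquad\cM(\rho,J)\leq\rho^{\frac35},\qquad\|U_\rho\|_{L^\infty(J^\rho;V)}\leq K+1.
$$
Then $\cM(\rho',J^{3d})\leq(\rho')^{\frac35}$ and $\|U_{\rho'}-U_\rho\|_{L^\infty(J^\rho;V)}\leq d$.
\end{lem}
\textbf{Proof:} we use the intermediate scale $r=\lambda\rho$. For small $\rho_*$ we have $\rho\leq d/2$. Note also that $\rho^{1/10}\leq\rho^\beta=\lambda^3$.

\emph{Step 1: mollification.} For $r_1,r_2\leq\rho$, the bound on $\cM$ gives
\begin{equation}
\|U-U_{r_1}\|_{L^2(J^\rho;V)}+r_1\|\d_tU_{r_1}\|_{L^2(J^\rho;V)}+r_1^2\|\d_t^2U_{r_1}\|_{L^2(J^\rho;V)}\leq C\rho^{\frac35}.\label{m1}
\end{equation}
For $t\in J^\rho$, define
$$
q_{r_1,r_2}(t)=\iint\zeta_{r_1}(y)\zeta_{r_2}(y')\|U(t-y)-U(t-y')\|_V^2\,dy\,dy'.
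$$
We have $\cM(2\rho,J)\leq2\rho^{3/5}$, and $|y-y'|\leq r_1+r_2$ in the integral. Integrating first in $t$, or first in $y$ with $y-y'$ fixed, we find
\begin{equation}
\|q_{r_1,r_2}\|_{L^1(J^\rho)}\leq C\rho^{\frac65},\qquad\|q_{r_1,r_2}\|_{L^\infty(J^\rho)}\leq C\frac{r_1+r_2}{r_1r_2}\rho^{\frac65}.\label{m2}
\end{equation}
Since $\|U_{r_1}-U_{r_2}\|_V^2\leq q_{r_1,r_2}$, both $U_{\rho'}-U_\rho$ and $U_r-U_\rho$ are bounded in $L^\infty(J^\rho;V)$ by
$$
C(\rho')^{-\frac12}\rho^{\frac35}=C\lambda^{-\frac32}\rho^{\frac1{10}}\leq C\lambda^{\frac32}\leq d .
$$
This proves the second conclusion. It also shows that $\|U_r\|_{L^\infty(J^\rho;V)}\leq K+2$.

\emph{Step 2: a gain in $L^2H$.} On $J^\rho$, the function $W=U-U_\rho$ solves
$$
\d_tW+A_\ee W=G,\qquad G=Q(U,U)_\rho-Q(U,U).
$$
By \eqref{Q1}, $\|G\|_{L^1(J^\rho;V')}\leq CK\rho^{3/5}$. Choose a cutoff $\chi$ supported in $J^{d/2}$ and equal to one on $J^d$, with $\|\chi'\|_{L^2}\leq Cd^{-1/2}$. Proposition \ref{Hypo}, applied to $\chi W$, gives $\|\chi W\|_{H^\beta H}\leq Cd^{-1/2}\rho^{3/5}$. Hence
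$$
\|W-W_r\|_{L^2(J^{2d};H)}\leq Cr^\beta d^{-\frac12}\rho^{\frac35}\leq C\lambda^2\rho^{\frac35}.
$$
Because $\zeta$ is even, \eqref{m1} gives $\|U_\rho-(U_\rho)_r\|_{L^2(J^{2d};V)}\leq C(r/\rho)^2\rho^{3/5}$. Adding the two estimates,
\begin{equation}
\|U-U_r\|_{L^2(J^{2d};H)}\leq C\lambda^2\rho^{\frac35}.\label{m3}
\end{equation}

\emph{Step 3: the same gain in $L^2V$.} We compare $U$ with $U_r$ by means of Lemma \ref{Rel}. The residual $\cR=Q(U_r,U_r)-Q(U,U)_r$ contains no singular term. Writing $Z=U(t-y)-U(t-y')$, we have
$$
\cR(t)=-\frac12\iint\zeta_r(y)\zeta_r(y')\,Q(Z,Z)\,dy\,dy'.
$$
So $\|\cR\|_{V'}\leq Cq_{r,r}$, and \eqref{m2} yields
$$
\|\cR\|_{L^2(J^\rho;V')}\leq Cr^{-\frac12}\rho^{\frac65}\leq C\lambda^{\frac52}\rho^{\frac35}.
$$
By \eqref{m3}, there is an admissible time $s\in]\inf J+2d,\inf J+3d[$ at which $\|(U-U_r)(s)\|_H\leq Cd^{-1/2}\lambda^2\rho^{3/5}$. As $U_r$ is bounded in $V$ by $K+2$, Lemma \ref{Rel} gives
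$$
\|U-U_r\|_{L^2(J^{3d};V)}\leq C\lambda^{\frac{19}{10}}\rho^{\frac35}.
$$

\emph{Step 4: conclusion.} We have $\rho'=\lambda^2r$. By Step 3 and \eqref{m1},
$$
\cM(\rho',J^{3d})\leq2\|U-U_r\|_{L^2(J^{3d};V)}+\rho'\|\d_tU_r\|_{L^2(J^\rho;V)}\leq C\lambda^{\frac{19}{10}}\rho^{\frac35}=C\lambda^{\frac1{10}}(\rho')^{\frac35}.
$$
This is at most $(\rho')^{3/5}$ if $\rho_*$ is small. $\blacksquare$

\medskip\noindent
\textbf{Proof of Proposition \ref{Boot}:} define
$$
\rho_0=\eta,\quad\rho_{j+1}=\rho_j^{1+\beta},\quad d_j=\rho_j^{\beta/15},\quad J_0=I,\quad J_{j+1}=J_j^{3d_j}.
$$
For small $\eta$ we have $\|U\|_{L^2(I;V)}\leq K$ and
$$
\cM(\rho_0,I)\leq(2+K)\eta\leq\rho_0^{\frac35},\qquad\|U_{\rho_0}-Y\|_{L^\infty(I^{\rho_0};V)}\leq C\eta^{\frac12}.
$$
The sum $\sum_jd_j$ tends to zero with $\eta$. We can therefore fix $\eta\leq\rho_*$ such that $C\eta^{1/2}+\sum_jd_j\leq\min(1,\kappa)$ and every $J_j$ contains $I'$ in its interior. By induction, Lemma \ref{Step} applies to $(\rho_j,J_j)$ for all $j$. Hence $U_{\rho_j}$ is a Cauchy sequence in $C(I';V)$ which stays within distance $\kappa$ of $Y$. Its limit is $U$. $\blacksquare$

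\subsection{Convergence and regularity}

\textbf{Proof of Theorem \ref{Th3}:} by \eqref{ball}, $U_k$ is bounded in $L^\infty H\cap L^2_{loc}V$. So $F-Q(U_k,U_k)$ is bounded in $L^1_{loc}V'$. Proposition \ref{Hypo}, applied with a cutoff in time, shows that $U_k$ is bounded in $H^\beta_{loc}(]0,\infty[;H)$. On a bounded interval, $L^2V\cap H^\beta H$ embeds compactly in $L^2H$. Along a subsequence we thus have $U_k\to\tU$ weakly in $L^2_{loc}V$, strongly in $L^2_{loc}H$, and strongly in $H$ at almost every time.

Multiplying \eqref{abs} by $\ee_k$ shows that $\tU(t)\in V_S$ for almost every $t$. For $\Phi\in V_S$ the singular term $(\cB U_k|\Phi)=-(U_k|\cB\Phi)$ vanishes. Hence $\frac d{dt}(U_k|\Phi)$ is bounded in $L^{4/3}_{loc}([0,\infty[)$. After a further extraction, $(U_k)_S\to\tU$ in $C_w([0,T];H_S)$ for every $T$, and $\tU$ solves the limit equation. Inequality \eqref{EI} passes to the limit for almost all $s<t$, and then extends to all $t\geq s$ by weak continuity. So $\tU$ is a weak solution of \eqref{S0}.

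By Theorem \ref{Th2}, $\tU\in H^1_{loc}(]0,\infty[;V)$. In particular it satisfies the energy equality at positive times. Therefore, for almost all $0<s<t$,
$$
\limsup_{k\to\infty}\int_s^t\|U_k\|_V^2\leq\tfrac12\|\tU(s)\|_H^2-\tfrac12\|\tU(t)\|_H^2+\int_s^t(F|\tU)=\int_s^t\|\tU\|_V^2 .
$$
It follows that $U_k\to\tU$ strongly in $L^2_{loc}(]0,\infty[;V)$. Proposition \ref{Boot} with $Y=\tU$ now gives the regularity of $U_k$ and the uniform convergence on $[\tau,T]$. The last assertion follows from the uniqueness in Theorem \ref{Th2}. $\blacksquare$

\medskip\noindent
\textbf{Proof of Theorem \ref{Th1}:} suppose that Point 1 fails. Then for each $k$ there exist $\ee_k\leq1/k$, a Leray solution $U_k$ with $\|U_k(0)\|_H\leq R$, and a time $t_k\geq\tau$, such that $U_k$ does not belong to the ball of radius $k$ of $C([t_k,t_k+1];V)$. Choose an admissible time $s_k\in[t_k-\tau,t_k-\frac\tau2]$. The functions $U_k(s_k+\cdot)$ are Leray solutions, and their data are bounded by \eqref{ball}. By Theorem \ref{Th3}, a subsequence is bounded in $C([\frac\tau2,\tau+1];V)$. This is a contradiction.

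For Point 2, Proposition \ref{Loc} in the appendix gives a solution in $L^4(0,T;V)$, with $T$ independent of $\ee$. By Lemma \ref{Rel}, every Leray solution coincides with it on $[0,T]$, and by Lemma \ref{Dt} it is strong on $]0,T[$. Point 1 with $\tau=T/2$ shows that every Leray solution is also strong on $[T/2,\infty[$. Lemma \ref{Rel} then gives uniqueness for all times. $\blacksquare$

\subsection{The global attractor}

\textbf{Proof of Theorem \ref{Th4}:} by \eqref{ball}, there is a radius $R_0$ such that Leray solutions with $\|U_0\|_H\leq R$ satisfy $\|U(t)\|_H\leq R_0$ for $t\geq T(R)$. Complete trajectories satisfy this bound at all times. Let $\ee_1$ and $\mathbb D_0$ be given by Theorem \ref{Th1} for $(R,\tau)=(R_0,1)$. Restarting from an admissible time, we see that Leray solutions are strong and bounded by $\mathbb D_0$ in $H^1$ for $t\geq T(R)+2$. The same bound holds for complete trajectories. This proves Point 1.

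Fix $\ee\leq\ee_1$, and let $U_k$ be strong solutions on $[-k,\infty[$ bounded by $\mathbb D_0$ in $H^1$. We repeat the proof of Theorem \ref{Th3} with $\ee$ fixed, using Lemma \ref{Dt} for the regularity of the limit. It shows that a subsequence converges in $C_{loc}(\R;V)$ to a complete trajectory. Applied to time translates of solutions, this compactness property gives Point 2. If instead $\ee_k\to0$ and the $U_k$ are complete trajectories, Theorem \ref{Th3} and a diagonal extraction give convergence in $C_{loc}(\R;V)$ to a complete trajectory of \eqref{S0}. This gives the last assertion.

For Point 3, let $\mathcal T\subset L^2(0,1;H)$ be the set of restrictions of complete trajectories. The difference $W$ of two of them satisfies \eqref{diff}, with a bounded coefficient. Consequently
$$
\|W\|_{L^\infty(1,4;H)}+\|W\|_{L^2(1,4;V)}\leq C\|W\|_{L^2(0,1;H)}.
$$
By Proposition \ref{Hypo}, the same bound holds for $\|W\|_{H^\beta(2,3;H)}$. So the time shift by $2$ maps $\mathcal T$ onto itself, and it is Lipschitz, uniformly in $\ee$, from $L^2(0,1;H)$ to the compactly embedded space $L^2(0,1;V)\cap H^\beta(0,1;H)$.

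Hence there is an integer $n_0$, independent of $\ee$, such that any covering of $\mathcal T$ by $n$ sets of diameter at most $r$ yields a covering by $n_0n$ sets of diameter at most $r/2$. The dimension of $\mathcal T$ is thus at most $\log_2n_0$. Finally, $\cA_\ee$ is the image of $\mathcal T$ by the Lipschitz map $U\mapsto U(1)$. $\blacksquare$

\section{Study of the limit system: proof of Theorem \ref{Th2}}\label{Sec3}

The equation for $\tth$ is a linear heat equation decoupled from the velocity. Its weak solutions are continuous in $L^2$ on $[0,\infty[$, and remain bounded in $H^1$ if their datum is in $H^1$. We therefore concentrate on the velocity, and write $v=\tv^h$ and $f=F^h$.

\subsection{Estimates on horizontal slices}

Let $V_h=\{w\in H^1_0(\Omega)^2:\div_hw=0\}$. We extend all functions by zero outside $\Omega$, and set
$$
(u,w)_z=\int_{\R^2}u(x_h,z)\cdot w(x_h,z)\,dx_h,\qquad|w|_z^2=(w,w)_z .
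$$
For $u,w\in V_h$ and almost every $z$, we have
\begin{equation}
(u\cdot\n_hw,w)_z=0,\qquad\|w(\cdot,z)\|_{L^4(\R^2)}^2\leq C|w|_z|\n_hw|_z,\qquad|w|_z\leq C\|w\|_{H^1}.\label{slice}
\end{equation}
Consider a solution on a compact time interval on which
\begin{equation}
v\in H^1_t(V_h),\qquad\d_tv\in L^\infty_tL^2.\label{reg}
\end{equation}
The space $V_h$ is stable under multiplication by Lipschitz functions of $x_3$. Testing the equation with $\chi(x_3)w$, we obtain, for almost every $t$ and all $w\in V_h$, the following identity of distributions in $z$:
\begin{equation}
(\d_tv,w)_z+\nu(\n v,\n w)_z-\nu\d_z(\d_3v,w)_z+(v\cdot\n_hv,w)_z=(f,w)_z.\label{id}
\end{equation}
It contains no pressure term. Taking $w=v$ and writing $\mu(t,z)=|\n v(t)|_z^2$, we get
\begin{equation}
(\d_t-\nu\d_z^2)|v|_z^2+2\nu\mu=2(f,v)_z.\label{en}
\end{equation}
Let $\Gamma(\sigma,z)=(4\pi\nu\sigma)^{-1/2}e^{-z^2/4\nu\sigma}$. In \eqref{en}, and in the similar identities below, the unknown is continuous in $(t,z)$ and the sources lie in $L^\infty_tL^1_z+\d_z(L^\infty_tL^2_z)$. So the Duhamel formula holds at every point.

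By \eqref{en}, $|v|_z^2$ belongs to $W^{2,1}(\R_z)$ for almost every $t$. Moreover $(\d_z|v|_z^2)^2\leq4|v|_z^2\mu$. The chain rule then gives $(\d_t-\nu\d_z^2)(|v|_z^2+\delta)^{1/2}\leq|f|_z$ for every $\delta>0$. Letting $\delta\to0$, we obtain for $s<t$
\begin{equation}
|v(t)|_z\leq\Gamma(t-s)*|v(s)|_z+\int_0^{t-s}\Gamma(\sigma)*|f|_z\,d\sigma,\label{Kato}
\end{equation}
where convolutions are in $z$. The last term is bounded by $C(t-s)^{3/4}$ in $L^\infty_z$ and by $C(t-s)$ in $L^2_z$.

\subsection{Absence of blow-up}

\begin{prop}\label{NoBlow}
Let $T<\infty$, and let $v$ be a solution satisfying \eqref{reg} on $[0,T']$ for every $T'<T$. Then $\sup_{t<T}\|v(t)\|_{H^1}<\infty$.
\end{prop}
\textbf{Proof:} by \eqref{Kato}, $|v(t)|_z\leq M$ on $[0,T[\times\R$ for some $M$. The constants below may depend on $M$ and $T$. For $(t_0,z_0)\in]0,T[\times\R$ and $0<\sigma\leq t_0$, define
$$
\cD(\sigma)=\int_\R\Gamma(\sigma,z_0-z)\,\mu(t_0-\sigma,z)\,dz,\qquad\cI(\sigma)=\int_0^\sigma\cD(s)\,ds .
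$$
The Duhamel formula for \eqref{en} gives
\begin{equation}
\cI(t_0)\leq C.\label{I1}
\end{equation}
This bound is invariant under the Navier--Stokes scaling, and it is not small. We will show that $\cI(\sigma)\to0$ as $\sigma\to0$, uniformly in $(t_0,z_0)$.

\emph{Step 1: comparison with a frozen field.} Fix $\sigma$, and set $b=v(t_0-\sigma)$ and $w=v-b$. On $[t_0-\sigma,t_0]$, \eqref{id} becomes
\begin{multline*}
\tfrac12(\d_t-\nu\d_z^2)|w|_z^2+\nu|\n w|_z^2\\
=-\nu(\n b,\n w)_z+\nu\d_z(\d_3b,w)_z-(w\cdot\n_hb,w)_z+(b\cdot\n_hw,b)_z+(f,w)_z .
\end{multline*}
We have $|b|_z\leq M$ and $|w|_z\leq2M$. By \eqref{slice}, both cubic terms are at most $C|\n b|_z|\n w|_z$. Therefore
\begin{equation}
(\d_t-\nu\d_z^2)|w|_z^2+\nu|\n w|_z^2\leq C|\n b|_z^2+2\nu\d_z(\d_3b,w)_z+C|f|_z.\label{frozen}
\end{equation}
The heat kernel satisfies
$$
\int_0^\sigma\Gamma(s,z)\,ds\leq2\sigma\Gamma(\sigma,z),\qquad\int_0^\sigma|\d_z\Gamma(s,z)|\,ds=\frac1\nu\int_{|z|}^\infty\Gamma(\sigma,y)\,dy\leq C\sqrt\sigma\,\Gamma(\sigma,z).
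$$
We apply the Duhamel formula to \eqref{frozen} at the point $(t_0,z_0)$. Recall that $w(t_0-\sigma)=0$ and that $b$ does not depend on time. The three terms on the right contribute at most $C\sigma\cD(\sigma)$, then
$$
C\sqrt\sigma\int\Gamma(\sigma,z_0-z)|\n b|_z\,dz\leq C\sqrt{\sigma\cD(\sigma)},
$$
and $C\sigma^{3/4}$. Since $\mu\leq2|\n w|_z^2+2|\n b|_z^2$, we conclude that
\begin{equation}
\cI(\sigma)\leq C\Big(\sigma\cD(\sigma)+\sqrt{\sigma\cD(\sigma)}+\sigma^{\frac34}\Big).\label{I2}
\end{equation}

\emph{Step 2: choice of a scale.} Let $\sigma_0\leq\frac12$ and $t_0\geq\sqrt{\sigma_0}$. By \eqref{I1},
$$
\int_{\sigma_0}^{\sqrt{\sigma_0}}\sigma\cD(\sigma)\,\frac{d\sigma}\sigma\leq C .
$$
So $\sigma\cD(\sigma)\leq C/|\log\sigma_0|$ for some $\sigma\in[\sigma_0,\sqrt{\sigma_0}]$. As $\cI$ is nondecreasing, \eqref{I2} implies
\begin{equation}
\cI(\sigma_0)\leq C|\log\sigma_0|^{-\frac12}\qquad\mbox{for all }(t_0,z_0)\in[\sqrt{\sigma_0},T[\times\R.\label{I3}
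\end{equation}

\emph{Step 3: the time derivative.} Now let $w=\delta_\ell v$. By \eqref{id} and \eqref{slice},
$$
(\d_t-\nu\d_z^2)|w|_z^2=-2\nu|\n w|_z^2-2(w\cdot\n_hv,w)_z\leq C_1\mu|w|_z^2 .
$$
Fix $\sigma_0$ so small that $\sqrt{\sigma_0}<T-\sigma_0$ and that \eqref{I3} gives $C_1\cI(\sigma_0)\leq\frac12$. Choose $t_1\in]T-\sigma_0,T[$ at which $v$ is differentiable with values in $V_h$. Almost every time has this property, by \eqref{reg}. For $t_1<T'<T-\ell$, the Duhamel formula gives
$$
\sup_{[t_1,T']\times\R}|w|_z^2\leq\sup_z|w(t_1)|_z^2+\frac12\sup_{[t_1,T']\times\R}|w|_z^2 .
$$
The left-hand side is finite, so it is at most $C\|w(t_1)\|_{H^1}^2=O(\ell^2)$, uniformly in $T'$. As $\Omega$ is bounded, it follows that $\d_tv\in L^\infty(t_1,T;L^2)$. Finally, $\nu\|\n v\|_{L^2}^2=(f-\d_tv|v)$ is bounded on $[t_1,T[$. $\blacksquare$

\subsection{Existence, regularity and uniqueness}

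Let $\tU_0\in V_S$. Proposition \ref{Loc} gives a local solution in $L^4V$, on a time interval whose length depends only on $\|\tU_0\|_V$. By Lemma \ref{Dt} it satisfies \eqref{reg} at positive times. By Proposition \ref{NoBlow} its norm in $V$ cannot blow up. So it extends to a solution in $L^4_{loc}([0,\infty[;V)\cap H^1_{loc}(]0,\infty[;V)$.

Now let $\tU$ be any weak solution. Almost every $s>0$ is admissible and satisfies $\tU(s)\in V_S$. By Lemma \ref{Rel}, $\tU$ coincides after such a time with the solution just constructed from $\tU(s)$. This proves the first assertion of Theorem \ref{Th2}.

It remains to prove uniqueness when $v_0=v(0)\in V_h$. The difficulty is that $s=0$ is not assumed to be admissible. For the limits obtained in Theorem \ref{Th3}, the initial waves could a priori leave some excess energy. It is enough to prove that $v(t)\to v_0$ strongly in $L^2$ as $t\to0$. Then $s=0$ is admissible, and Lemma \ref{Rel} applies.

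Let $m\in L^2(\R)$ be a weak limit of $|v(s)|_z$ along a sequence $s\to0$. By \eqref{Kato} and the Jensen inequality, $|v(s)|_z^2\leq C(1+\Gamma(s)*m^2)$ for $s\leq1$. For $t\leq1$, set
$$
g(z)=1+\frac1{\sqrt t}\int_\R e^{-|z-y|/\sqrt t}\,m(y)^2\,dy .
$$
Then $g\geq1$, $|g'|\leq g/\sqrt t$ and $\int_\R(g-1)=2\|m\|_{L^2}^2$. For $0<s\leq t$ we have $\Gamma(s,z)\leq Cs^{-1/2}e^{-|z|/\sqrt t}$, so that
$$
|v(s)|_z^2\leq C(t/s)^{\frac12}g(z).
$$
Let $w=v(t)-v_0$. We test the equation on $]0,t[$ with the fixed function $\phi=w/g\in V_h$, which satisfies $\|\n\phi\|_{L^2}\leq\|\n w\|_{L^2}+Ct^{-1/2}$. By \eqref{slice}, the convection term at time $s$ is at most
$$
C\int_\R\frac{|v(s)|_z}{g(z)}|\n v(s)|_z|\n w|_z\,dz\leq C(t/s)^{\frac14}\|\n v(s)\|_{L^2}\|\n w\|_{L^2}.
$$
The Cauchy--Schwarz inequality in $s$ gives
$$
\int_\R\frac{|w|_z^2}{g}\,dz\leq C\big(\sqrt t\,\|\n w\|_{L^2}+1\big)\Big(\int_0^t\|\n v\|_{L^2}^2\Big)^{\frac12}+Ct .
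$$
Since $v\in L^2(0,1;H^1)$, there are times $t_n\to0$ with $t_n\|\n v(t_n)\|_{L^2}^2\leq1$. Along them the right-hand side tends to zero. The integral of $g$ over the heights of $\Omega$ is bounded, so $\int|v(t_n)-v_0|_z\,dz\to0$. In particular $|v(t_n)|_z\to|v_0|_z$ in $L^1(\R)$.

We now take $s=t_n$ in \eqref{Kato}, let $n\to\infty$, and take the $L^2_z$ norm. This gives $\|v(t)\|_{L^2}\leq\|v_0\|_{L^2}+Ct$. Together with weak continuity, it implies that $v(t)\to v_0$ in $L^2$. Theorem \ref{Th2} is proved. $\blacksquare$

\section{Appendix}

\subsection{The resolvent estimate}

In this subsection functions are complex-valued, and hats denote the Fourier transform in $x$ of extensions by zero. The first lemma quantifies the fact that a free internal wave cannot vanish on the boundary of a bounded domain.

\begin{lem}\label{Fou}
Let $\sigma\in[-2,2]$, $\eta\in]0,1]$ and $M>0$. Let $w\in H^1_0(\Omega)$ and $Y\in H^1_0(\Omega)^3$ have $H^1$ norms at most $M$ and satisfy
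$$
\div Y=\d_3w,\qquad Y^3=(1-\sigma^2)w .
$$
Assume that $|(Y|\phi)|\leq M\eta\|\phi\|_{H^1}$ for every divergence-free $\phi\in C_c^\infty(\Omega)^3$. Then $\|w\|_{L^2}\leq CM\eta^{1/70}$, where $C$ depends only on $\Omega$.
\end{lem}
\textbf{Proof:} we may take $M=1$. For $\delta\leq1$, choose $\chi\in C_c^\infty(\Omega)$ equal to one at distance at least $\delta$ from $\d\Omega$, with $|\n^k\chi|\leq C\delta^{-k}$ for $k\leq2$. As $\Omega$ is Lipschitz, $\|1-\chi\|_{L^2(\Omega)}\leq C\delta^{1/2}$.

Since $Y\in H^1_0$, the curl of its extension is the extension of its curl. So for every unit vector $e$,
$$
\widehat{\curl Y}(\xi)\cdot e=\int_\Omega Y\cdot\curl(\chi e^{-ix\cdot\xi}e)\,dx+\int_\Omega(1-\chi)e^{-ix\cdot\xi}\,\curl Y\cdot e\,dx .
$$
The right-hand side is bounded by $C\eta\delta^{-2}\langle\xi\rangle^2+C\delta^{1/2}$. Taking $\delta=\eta^{2/5}$, we get $|\xi\times\widehat Y|\leq C\eta^{1/5}\langle\xi\rangle^2$. The third component of $\xi\times(\xi\times\widehat Y)$ is
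$$
\xi_3(\xi\cdot\widehat Y)-|\xi|^2\widehat Y^3=P(\xi)\widehat w,\qquad P(\xi)=\sigma^2\xi_3^2+(\sigma^2-1)|\xi_h|^2 .
$$
Hence $|P\widehat w|\leq C\eta^{1/5}\langle\xi\rangle^3$.

One of the coefficients of $P$ has modulus at least $\frac12$. Integrating first in the corresponding variable, we see that the set $\{|\xi|\leq\Lambda,\ |P|\leq\lambda\}$ has measure at most $C\Lambda^2\sqrt\lambda$. On this set we use $|\widehat w|\leq C$, which holds because $\Omega$ is bounded. For $|\xi|\geq\Lambda\geq1$ we use the $H^1$ bound. Altogether,
$$
\|w\|_{L^2}^2\leq C\big(\Lambda^{-2}+\Lambda^2\lambda^{\frac12}+\eta^{\frac25}\Lambda^9\lambda^{-2}\big).
$$
The choice $\lambda=\Lambda^{-8}$, $\Lambda=\eta^{-2/135}$ gives $\|w\|_{L^2}\leq C\eta^{2/135}\leq C\eta^{1/70}$. $\blacksquare$

\begin{prop}\label{Res}
In both cases {\rm(D)} and {\rm(N)}, for all $\ee\in]0,1]$, $\omega\in\R$ and $U\in V$,
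$$
\|U\|_H\leq C\langle\omega\rangle^{-\beta}\Big(\|U\|_V+\langle\omega\rangle^{-\frac34}\|(i\omega+A_\ee)U\|_{V'}\Big).
$$
\end{prop}
\textbf{Proof:} let $G=(i\omega+A_\ee)U$. We may assume that $|\omega|\geq1$, $\|U\|_V\leq1$ and $\|G\|_{V'}\leq C|\omega|^{3/4}$.

\emph{Step 1: equipartition of energy.} Test the equation with $(v,0)$ and with $(0,\theta)$, and take imaginary parts. We find that both
$$
\omega\|v\|_{L^2}^2+\ee^{-1}{\rm Im}(\theta|v^3)\qquad\mbox{and}\qquad\omega\|\theta\|_{L^2}^2+\ee^{-1}{\rm Im}(\theta|v^3)
$$
are $O(|\omega|^{3/4})$. If $|\omega|\geq2/\ee$, their sum gives $\|U\|_H^2\leq C|\omega|^{-1/4}$, and we are done. So we assume from now on that $\ee\leq2/|\omega|$. Their difference gives
$$
\|v\|_{L^2}^2\leq\|\theta\|_{L^2}^2+C|\omega|^{-\frac14}.
$$
It therefore suffices to prove that $\|\theta\|_{L^2}\leq C|\omega|^{-\beta}$.

\emph{Step 2: the vertical velocity.} Let $\sigma=\ee\omega\in[-2,2]$. Then
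$$
\|i\sigma U+\cB U\|_{V'}=\ee\|G-AU\|_{V'}\leq C\ee^{\frac14}.
$$
Set $y=i\sigma\theta-v^3$. The vector $(0,y)$ is bounded in $V$; in case (N), $y$ has zero mean by \eqref{flux}. Testing with $(0,y)$, and with $(\phi,0)$ for divergence-free $\phi\in C_c^\infty(\Omega)^3$, we obtain
\begin{equation}
\|y\|_{L^2}\leq C\ee^{\frac18},\qquad|(i\sigma v+\theta e_3|\phi)|\leq C\ee^{\frac14}\|\phi\|_{H^1}.\label{wave}
\end{equation}
Thus Lemma \ref{Fou} applies with $\eta=\ee^{1/8}$, $w=v^3$ and
$$
Y=i\sigma(i\sigma v+\theta e_3)-ye_3=v^3e_3-\sigma^2v .
$$
Writing $\gamma=1/1120$, it gives $\|v^3\|_{L^2}\leq C\ee^{2\gamma}$. Hence $|\sigma|\,\|\theta\|_{L^2}\leq C\ee^{2\gamma}$.

If $|\sigma|\geq\ee^\gamma$, then $\|\theta\|_{L^2}\leq C\ee^\gamma\leq C|\omega|^{-\beta}$, and we are done. Otherwise, \eqref{wave} gives
\begin{equation}
|(\theta e_3|\phi)|\leq C\ee^\gamma\|\phi\|_{H^1}\quad\mbox{for all divergence-free }\phi\in C_c^\infty(\Omega)^3.\label{hydro}
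\end{equation}

\emph{Step 3: case {\rm(D)}.} We apply Lemma \ref{Fou} again, with $w=\theta$, $Y=\theta e_3$, $\eta=\ee^\gamma$, and $0$ in place of $\sigma$. It gives $\|\theta\|_{L^2}\leq C\ee^{\gamma/70}$. This is enough, since $\gamma/70\geq\beta$.

\emph{Step 4: case {\rm(N)}.} Taking $\phi=\d_j\psi\,e_3-\d_3\psi\,e_j$ in \eqref{hydro}, we get
$$
|(\d_j\theta|\psi)|\leq C\ee^\gamma\|\psi\|_{H^2}\qquad\mbox{for }j=1,2\mbox{ and }\psi\in C_c^\infty(\Omega).
$$
Fix a nonnegative $\psi_0\in C_c^\infty(\Omega)$ of integral one. For $\delta\leq\frac12$ and $x\in\overline\Omega$, convexity allows us to define
$$
\theta_\delta(x)=\int\theta\big((1-\delta)x+\delta x'\big)\psi_0(x')\,dx'.
$$
This is the integral of $\theta$ against a test function in $C_c^\infty(\Omega)$ whose norm is $O(\delta^{-3/2})$ in $L^2$ and $O(\delta^{-7/2})$ in $H^2$. Consequently
$$
\|\theta_\delta\|_{W^{1,\infty}}\leq C\delta^{-\frac32},\qquad\|\n_h\theta_\delta\|_{L^\infty}\leq C\ee^\gamma\delta^{-\frac72}.
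$$
Integrating $\n\theta$ along segments also gives $\|\theta-\theta_\delta\|_{L^2}\leq C\delta$.

Fix a segment joining a lowest point of $\overline\Omega$ to a highest one. Let $g(x_3)$ be the value of $\theta_\delta$ at the point of this segment of height $x_3$. As the horizontal slices are convex,
$$
\|g\|_{W^{1,\infty}}\leq C\delta^{-\frac32},\qquad\|\theta-g\|_{L^2}\leq C\big(\delta+\ee^\gamma\delta^{-\frac72}\big).
$$
Test the equation with $(0,g-\bar g)$, where $\bar g$ is the mean of $g$ on $\Omega$. The singular term vanishes by \eqref{flux}, so $|(\theta|g)|\leq C|\omega|^{-1/4}\delta^{-3/2}$. Therefore
$$
\|\theta\|_{L^2}^2=(\theta|g)+(\theta|\theta-g)\leq C\big(|\omega|^{-\frac14}\delta^{-\frac32}+\delta+|\omega|^{-\gamma}\delta^{-\frac72}\big).
$$
With $\delta=\frac12|\omega|^{-\gamma/5}$ we obtain $\|\theta\|_{L^2}\leq C|\omega|^{-\gamma/10}\leq C|\omega|^{-\beta}$. $\blacksquare$

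\subsection{Local existence on a uniform time interval}

\begin{prop}\label{Loc}
For all $R>0$ and $\alpha\in]\frac14,\frac12]$ there exists $T>0$ such that, for all $\ee\in]0,1]$ and all data satisfying \eqref{prep}, System \eqref{S} has a solution in $C([0,T];H)\cap L^4(0,T;V)$. The same holds for \eqref{S0} with data $\tU_0\in V_S$ such that $\|\tU_0\|_V\leq R$.
\end{prop}
\textbf{Proof:} let $U$ be a Galerkin approximation in a finite-dimensional subspace of $V$ containing $\tU_0$ and $W_0$. It suffices to bound $U$ in $L^4(0,T;V)$ independently of the subspace and of $\ee$, since the passage to the limit is classical. Constants may depend on $R$ and $\alpha$. We first claim that
\begin{equation}
\|U(\ell)-U_0\|_H+\|U\|_{L^2(0,\ell;V)}\leq C\ell^\alpha\qquad\mbox{for }0<\ell\leq1.\label{start}
\end{equation}

If $\ell\geq\ee$, we use Lemma \ref{Rel} with the constant function $Y=\tU_0$. Its residual is bounded in $V'$, because $\cB\tU_0=0$. Thus
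$$
\|U(\ell)-\tU_0\|_H^2+\int_0^\ell\|U-\tU_0\|_V^2\leq C(\ee^{2\alpha}+\ell),
$$
and \eqref{start} follows.

If $\ell<\ee$, we use \eqref{rel} with $Y=U_0$. As $\frac14<\alpha\leq\frac12$, \eqref{prep} and \eqref{Q1} give
$$
\|U_0\|_V+\|Q(U_0,U_0)\|_{V'}\leq C\ee^{\alpha-\frac12},\qquad\ell\|U_0\|_V^4\leq C .
$$
The remaining term satisfies $\ee^{-1}|(\cB W_0|W)|\leq\ee^{-1}\|W\|_H^2+C\ee^{2\alpha-1}$. Since $\ell<\ee$, the Gronwall lemma yields
$$
\|U(\ell)-U_0\|_H^2+\int_0^\ell\|U-U_0\|_V^2\leq C\ell\ee^{2\alpha-1}\leq C\ell^{2\alpha},
$$
and \eqref{start} follows again.

Now let $T\leq1$ be such that $\|U\|_{L^4(0,T;V)}\leq1$. By \eqref{diff} and \eqref{start}, $\|\delta_\ell U\|_{L^2(0,T-\ell;V)}\leq C\ell^\alpha$ for $\ell<T$. For $\alpha>\frac14$, the Nikolskii space $B^\alpha_{2,\infty}(0,1)$ embeds in $L^4(0,1)$ (see \cite{Si}). After rescaling, this gives
$$
\|U\|_{L^4(0,T;V)}\leq CT^{-\frac14}\|U\|_{L^2(0,T;V)}+CT^{\alpha-\frac14}\sup_{0<\ell<T}\ell^{-\alpha}\|\delta_\ell U\|_{L^2(0,T-\ell;V)}\leq CT^{\alpha-\frac14}.
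$$
By continuity in $T$, the bound $\|U\|_{L^4(0,T;V)}\leq1$ therefore holds as long as $CT^{\alpha-1/4}\leq\frac12$. For \eqref{S0}, the same proof applies in $V_S$, with $Y=\tU_0$ for every $\ell$. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier--Stokes equations for resonant domains, \emph{Indiana Univ. Math. J.} 48 (1999).
\bibitem{BBFOT} D. Basari\'c, P. Bella, E. Feireisl, F. Oschmann and E. S. Titi, On the incompressible limit of a strongly stratified heat conducting fluid, arXiv:2212.10902.
\bibitem{BDS} R. Bianchini, A.-L. Dalibard and L. Saint-Raymond, Near-critical reflection of internal waves, arXiv:1902.06669.
\bibitem{Ch1} F. Charve, Hidden asymptotics for the weak solutions of the strongly stratified Boussinesq system without rotation, \emph{J. Math. Pures Appl.} 202 (2025).
\bibitem{Ch2} F. Charve, New asymptotics for strong solutions of the strongly stratified Boussinesq system without rotation and for large ill-prepared initial data, arXiv:2402.11967; \emph{Comm. Partial Differential Equations} 49 (2024).
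\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008).
\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions and N. Masmoudi, Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999).
\bibitem{Dr} P. G. Drazin, On the steady flow of a fluid of variable density past an obstacle, \emph{Tellus} 13 (1961).
\bibitem{DWZ} S. Dyatlov, J. Wang and M. Zworski, Mathematics of internal waves in a two-dimensional aquarium, \emph{Anal. PDE} 18 (2025).
\bibitem{EM} P. Embid and A. Majda, Low Froude number limiting dynamics for stably stratified flow with small or finite Rossby numbers, \emph{Geophys. Astrophys. Fluid Dynam.} 87 (1998).
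\bibitem{JW} M. J\'ez\'equel and J. Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391.
\bibitem{Kh} R. Z. Khasminskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{KL} R. Klein and X. Liu, On the boundary layer arising from fast internal waves dynamics, arXiv:2312.17395.
\bibitem{LT} S. Lee and R. Takada, Dispersive estimates for the stably stratified Boussinesq equations, \emph{Indiana Univ. Math. J.} 66 (2017).
\bibitem{Ma} A. Majda, \emph{Introduction to PDEs and Waves for the Atmosphere and Ocean}, Courant Lecture Notes 9, 2003.
\bibitem{MP} J. M\'alek and D. Pra\v z\'ak, Large time behavior via the method of $\ell$-trajectories, \emph{J. Differential Equations} 181 (2002).
\bibitem{RS} G. Raugel and G. Sell, Navier--Stokes equations on thin 3D domains I, \emph{J. Amer. Math. Soc.} 6 (1993).
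\bibitem{Sc1} S. Scrobogna, Derivation of limit equation for a perturbed 3D periodic Boussinesq system, arXiv:1602.08259.
\bibitem{Sc2} S. Scrobogna, Global existence and convergence for non-dimensionalized incompressible Navier--Stokes equations in low Froude number regime, arXiv:1702.07564.
\bibitem{Se} J. Serrin, The initial value problem for the Navier--Stokes equations, in \emph{Nonlinear Problems}, Univ. of Wisconsin Press, 1963.
\bibitem{Si} J. Simon, Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval, \emph{Ann. Mat. Pura Appl.} 157 (1990).
\bibitem{St} M. Struwe, On the evolution of harmonic maps in higher dimensions, \emph{J. Differential Geom.} 28 (1988).
\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\end{thebibliography}

\end{document}
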